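\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the capillary stabilization of a Rayleigh--Taylor unstable fluid layer in a porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns a layer of fluid that hangs from an impervious wall inside a porous medium, above a dry region. Gancedo, Granero-Belinch\'on and Scrobogna proved that surface tension can stabilize such a layer: an interface below an explicit size in a Wiener space exists for all time, becomes analytic and decays exponentially. We give a short, self-contained proof of their theorem, with the same constant and the same rates. After a reflection across the wall, the elliptic problem becomes one first order equation for the complex velocity, which is solved by a geometric series in an unweighted Wiener algebra. The series bounds every Fourier symbol of the nonlinearity, and one contraction argument then gives all the conclusions.
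\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A heavy fluid placed above a lighter medium tends to fall in fingers and drops. This is the Rayleigh--Taylor instability. Surface tension acts against it, and is the stronger of the two effects at short wavelengths. We consider this competition for a periodic layer of fluid that obeys Darcy's law, lies under a flat wall and has a dry region below it. The model is the one-phase Muskat problem, which also describes a vertical Hele-Shaw cell.

Gancedo, Granero-Belinch\'on and Scrobogna \cite{GGS} showed that, when the period is short enough, small perturbations of the flat layer never form drops. The aim of this paper is to prove their theorem by a much shorter argument.

\subsection{Some prior results}

With surface tension, local well-posedness for Muskat and Hele-Shaw flows goes back to \cite{DR84,Chen,ES}; see \cite{Ng20} for all subcritical Sobolev spaces and \cite{EM} for stability and fingering. Without surface tension, in the stable regime, global solutions under explicit smallness conditions in Wiener spaces were found in \cite{CCGS,GGPS}. Duchon and Robert \cite{DR88} constructed global analytic vortex sheets by a contraction in a Wiener algebra whose exponential weight grows with time. Their method was applied to the Muskat problem in \cite{BSW}.

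The proof in \cite{GGS} is the only one we know of the theorem considered here. It flattens the domain by a harmonic extension, develops a second order elliptic theory in anisotropic Wiener--Sobolev spaces, derives energy estimates from product, composition and interpolation inequalities, and concludes by approximation and compactness. Bocchi and Gancedo \cite{BG} work in the same framework to justify thin film models.

The work closest to ours in method is that of Nguyen \cite{Ng22}. In infinite depth and without surface tension, he obtains the Dirichlet--Neumann operator from a fixed point in Besov spaces, proves tame and contraction estimates for it, and solves the evolution as a semilinear equation. Dong and Kwon \cite{DK} use an expansion of the same kind to treat surface tension, for the stable problem in infinite depth and small data in subcritical Sobolev spaces.

\subsection{The Eulerian formulation}

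We orient the vertical axis along gravity. The wall is then $\Gamma_{\rm b}=\{x_2=-H\}$, the interface is $\Gamma(t)=\{x_2=h(x_1,t)\}$, and the fluid fills the region $\Omega(t)$ between them. Everything has period $2\pi L$ in $x_1$. The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:dim}
\left\{
\begin{aligned}
&\frac{\mu_0}{\kappa}u=-\nabla p+G\rho\,{\bf e}_2,\qquad \operatorname{div}u=0 &&\text{in }\Omega(t),\\
&\partial_th=u\cdot(-\partial_1h,1),\qquad p=-\gamma\frac{\partial_1^2h}{(1+(\partial_1h)^2)^{3/2}} &&\text{on }\Gamma(t),\\
&u\cdot{\bf e}_2=0 &&\text{on }\Gamma_{\rm b}.
\end{aligned}\right.
\end{equation}
The positive constants $\mu_0,\kappa,G,\rho,\gamma$ are the viscosity, permeability, gravity, density and surface tension. Thus $u=\nabla\Phi$ with $\Phi=-\frac{\kappa}{\mu_0}(p-G\rho x_2)$.

\subsection{Nondimensionalization}

Following \cite{GGS}, fix an amplitude $a>0$ and measure $x_1,x_2,h,t,\Phi$ in the units $L$, $H$, $a$, $\mu_0L/(\rho\kappa G)$ and $H\kappa\rho G/\mu_0$. Set
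\[
\varepsilon=\frac aH,\qquad \delta=\frac{H^2}{L^2},\qquad \nu=\frac{\gamma}{HL\rho G},\qquad \alpha=\frac aL=\varepsilon\sqrt\delta .
\]
Now $x_1\in\bT=\mathbb R/2\pi\bZ$, $\Omega(t)=\{-1<x_2<\varepsilon h(x_1,t)\}$, and \eqref{eq:dim} reads
\begin{equation}\label{eq:muskat}
\left\{
\begin{aligned}
&\delta\,\partial_1^2\Phi+\partial_2^2\Phi=0 &&\text{in }\Omega(t),\\
&\Phi=\varepsilon h+\nu\alpha\frac{\partial_1^2h}{(1+(\alpha\partial_1h)^2)^{3/2}} &&\text{on }\Gamma(t),\\
&\partial_2\Phi=0 &&\text{on }\Gamma_{\rm b},\\
&\partial_th=-\sqrt\delta\,\partial_1\Phi\,\partial_1h+\frac1\alpha\partial_2\Phi &&\text{on }\Gamma(t).
\end{aligned}\right.
\end{equation}

\subsection{Methodology}

The simplification comes from two observations.

First, it pays to solve for the complex velocity in the layer doubled across the wall. In flattened coordinates the Cauchy--Riemann equation is a single first order equation whose coefficients are affine in the interface. The Dirichlet and Neumann conditions merge into one antiperiodic condition. The Green function of this problem has mass at most $1$ at every frequency, so a geometric series solves it.

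Second, the series only needs to be estimated in the plain Wiener algebra. Testing its terms on exponentials bounds their Fourier symbols. All the estimates with derivatives, with analytic weights, or for differences of solutions then follow from the triangle inequality for frequencies.

Several ingredients are borrowed. The expansion of the Dirichlet--Neumann operator in powers of the interface is classical \cite{CM,CS}, and Nicholls and Reitich \cite{NR} derive it after a flattening that is linear in the vertical variable, like ours. Solving a perturbed Cauchy--Riemann equation by a geometric series is the standard approach to the Beltrami equation \cite[Chapter V]{Ahlfors}. The final contraction follows \cite{DR88,Ng22}, in a space of the type used in \cite{LL,GGS}. No result of these papers is needed in the proof. Unlike the method of \cite{GGS}, ours relies on the flow being irrotational and two-dimensional.

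\subsection{Notation and functional spaces}

We write $\hat v(n)$ for the Fourier coefficients of a function on $\bT$, $v'$ for its derivative, $\jp n=1+|n|$, and $\Lambda$ for the multiplier $|n|$. For $s,\lambda\ge0$, the Wiener space $\bA^s_\lambda$ has the norm
\[
|v|_{s,\lambda}=\sum_{n\in\bZ}\jp n^se^{\lambda|n|}|\hat v(n)|,
\]
and we omit $\lambda$ when it is zero. In particular $|v|_1=|v|_0+|v'|_0$. For $\lambda>0$ the elements of $\bA^s_\lambda$ extend holomorphically to $|\operatorname{Im}x|<\lambda$. The notation $h\in C([0,T];\bA^1_{\mu t})$ means that $t\mapsto e^{\mu t\Lambda}h(t)$ is continuous in $\bA^1$, and similarly for $L^1$.

A function $\sigma$ on $\bZ^m$ is the \emph{symbol} of the multilinear map
\[
\sigma[v_1,\dots,v_m](x)=\sum_{n_1,\dots,n_m}\sigma(n_1,\dots,n_m)\,\hat v_1(n_1)\cdots\hat v_m(n_m)\,e^{i(n_1+\dots+n_m)x}.
\]

\subsection{Results}

We use the notion of solution of \cite{GGS}.

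\begin{definition}\label{def:sol}
A function $h\in L^\infty(0,T;W^{1,\infty})\cap L^1(0,T;W^{3,\infty})$ with $\inf(1+\varepsilon h)>0$ is a \emph{solution} of \eqref{eq:muskat} with datum $h_0$ if the following holds. The variational solution $\Phi(t)$ of the first three equations lies in $L^1(0,T;H^1(\Omega(t)))$, and for all smooth $\chi$ and all $t\le T$,
\[
\int_\bT h(t)\chi(t)-\int_\bT h_0\chi(0)-\int_0^t\!\!\int_\bT h\,\partial_t\chi
=\int_0^t\!\!\int_\bT\Big(-\sqrt\delta\,\partial_1\Phi\,\partial_1h+\frac1\alpha\partial_2\Phi\Big)\Big|_{\Gamma}\,\chi .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mathsf C_0=3120$, $\varepsilon>0$, $\nu>1$ and $\sqrt\delta\in(1/\nu,1)$, and put
\[
\theta=\frac{\sqrt\delta}{16}\big(\nu\sqrt\delta-1\big).
\]
Let $h_0\in\bA^1$ be real, with zero mean, and suppose that
\begin{equation}\label{eq:small}
|h_0|_1\le\frac{\nu\sqrt\delta-1}{\mathsf C_0\,\varepsilon\,\nu}.
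\end{equation}
Then \eqref{eq:muskat} has a global solution $h$ with datum $h_0$, which is classical and analytic in $x_1$ for $t>0$. For every $\mu\in[0,\theta]$ and $T>0$ it belongs to $C([0,T];\bA^1_{\mu t})\cap L^1(0,T;\bA^4_{\mu t})$, and for all $t\ge0$,
\begin{equation}\label{eq:conclusion}
|h(t)|_{1,\mu t}+\theta\int_0^t|h(s)|_{4,\mu s}\,\dd s\le|h_0|_1,
\qquad
|h(t)|_{1,\mu t}\le e^{-\theta t}|h_0|_1 .
\end{equation}
\end{theorem}

This is the main theorem of \cite{GGS}, except that we allow $\mu=\theta$ and do not need the additional hypothesis $|h_0|_1<(\nu\sqrt\delta-1)/\nu$ made there.

For the dimensional statement we normalize the norm as in \cite{GGS}, that is, $|h|_{\bA^1(L\bT)}=L^{-1}|h(L\,\cdot)|_1$.

\begin{theorem}\label{thm:dim}
Suppose that $H<L$ and $L^2<\gamma/(\rho G)$. Let $h_0$ be real, with zero mean, and such that
\[
|h_0|_{\bA^1(L\bT)}\le\frac{H^2}{L^2}\,\frac{\gamma-L^2\rho G}{\mathsf C_0\gamma}.
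\]
Then \eqref{eq:dim} has a global solution with datum $h_0$ which, in dimensionless variables, satisfies all the conclusions of Theorem \ref{thm:main}.
\end{theorem}

Section \ref{sec:fixed} reduces the elliptic problem to a first order equation in a strip, and Section \ref{sec:elliptic} solves that equation. Section \ref{sec:apriori} contains one nonlinear and one linear estimate. They are combined in Section \ref{sec:proof}.

\section{Reformulation of (\ref{eq:muskat}) in a fixed domain}\label{sec:fixed}

From now on
\[
\beta=\sqrt\delta<1,\qquad B=\nu\sqrt\delta>1,\qquad g=\varepsilon h,\qquad\text{so that}\quad \theta=\frac{\beta(B-1)}{16}.
\]
In the coordinates $X=x_1$, $Y=\beta(1+x_2)$ the fluid region is $\{0<Y<\beta(1+g(X))\}$, and $\Phi$ is harmonic there. Given $\psi$, we call \emph{potential} the harmonic function $\Phi$ in this region that equals $\psi$ on the top and satisfies $\partial_Y\Phi=0$ on $Y=0$. The Dirichlet--Neumann operator is
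\[
\cG(g)\psi=\big(\partial_Y\Phi-\beta g'\,\partial_X\Phi\big)\big|_{Y=\beta(1+g)} .
\]
Since $\alpha=\varepsilon\beta$, system \eqref{eq:muskat} is equivalent to
\begin{equation}\label{eq:g}
\partial_tg=\cG(g)\psi_g,\qquad \psi_g=g+B\,\Big(\frac{g'}{\sqrt{1+\beta^2g'^2}}\Big)' .
\end{equation}

The map
\[
Z(x,y)=x+i\beta y\,(1+g(x))
\]
sends the strip $\cS=\bT\times[-1,1]$ onto the doubled layer $\{X+iY:|Y|\le\beta(1+g(X))\}$. In the next lemma, $W$ is the complex velocity in the coordinates $(x,y)$.

\begin{lemma}\label{lem:CR}
Let $g,\psi\in C^1(\bT)$ be real, with $1+g>0$. Suppose that $W$ is a continuous complex function on $\cS$ and that $P=(1+i\beta yg')W$ satisfies
\begin{equation}\label{eq:CR}
\partial_yP=i\beta\,\partial_x\big((1+g)W\big)\quad\text{in distributions},\qquad P(\cdot,1)+P(\cdot,-1)=2\psi' .
\end{equation}
Then the potential $\Phi$ exists and is $C^1$ up to the boundary, $|\nabla\Phi|\le\sup|W|$, and
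\begin{equation}\label{eq:DN}
\cG(g)\psi=i\big(P(\cdot,1)-\psi'\big).
\end{equation}
\end{lemma}

\begin{proof}
The first equation says that the continuous form $W\dd Z=P\,\dd x+i\beta(1+g)W\dd y$ is closed. Its period $\int_\bT P(x,y)\,\dd x$ is therefore independent of $y$, and it vanishes by the second equation. Hence $W\dd Z=\dd(f\circ Z)$ for a $C^1$ function $f$ on the doubled layer. This identity means that $f$ is holomorphic, with $f'\circ Z=W$. Set
\[
\Phi(z)=\tfrac12\big(f(z)+f(\bar z)\big),\qquad z=X+iY.
\]
This function is harmonic and even in $Y$. Since $\overline{Z(x,y)}=Z(x,-y)$, its trace on either boundary curve has $x$-derivative $\frac12(P(\cdot,1)+P(\cdot,-1))=\psi'$. After adding a constant to $f$, both traces equal $\psi$. Then $\Phi$ is real by the maximum principle, and it is the potential.

At the point $Z(x,y)$ we have, with $W_\pm=W(x,\pm y)$,
\[
\partial_X\Phi=\tfrac12(W_++W_-),\qquad \partial_Y\Phi=\tfrac i2(W_+-W_-).
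\]
This gives the bound on $\nabla\Phi$. At $y=1$ it gives $\cG(g)\psi=\frac i2(P(\cdot,1)-P(\cdot,-1))$, which is \eqref{eq:DN}.
\end{proof}

\section{Elliptic estimates in the Wiener algebra}\label{sec:elliptic}

\begin{prop}\label{prop:DN}
There are symbols $b_k$ on $\bZ^{k+1}$, $k\ge0$, depending only on $\beta$, with
\begin{equation}\label{eq:bk}
b_0(n)=-i\tanh(\beta n),\qquad |b_k(n_1,\dots,n_k,n)|\le2^k\jp{n_1}\cdots\jp{n_k},
\end{equation}
such that the following holds. If $g,\psi\in\bA^1$ are real and $|g|_1<1/2$, then the potential is $C^1$ up to the boundary, $|\nabla\Phi|\le2|\psi'|_0/(1-2|g|_1)$, and $\cG(g)\psi$ is the real function of zero mean given by
\begin{equation}\label{eq:series}
\cG(g)\psi=\sum_{k\ge0}b_k[g,\dots,g,\psi'].
\end{equation}
\end{prop}

\begin{proof}
Let $\cW$ be the space of continuous functions on $\cS$ with finite norm
\[
\|F\|_\cW=\sum_{n\in\bZ}\ \max_{|y|\le1}|\hat F(n,y)| .
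\]
It is a Banach algebra, by Young's inequality for convolutions. Clearly $\sup|F|\le\|F\|_\cW$ and $|F(\cdot,1)|_0\le\|F\|_\cW$.

\medskip\noindent\emph{Step 1: the flat problem.}
For $v\in\bA^0$ and $F\in\cW$ define $Ev$ and $KF$ mode by mode, with $\xi=\beta n$:
\begin{align*}
\widehat{Ev}(n,y)&=\frac{e^{-\xi y}}{\cosh\xi}\,\hat v(n),\\
\widehat{KF}(n,y)&=\frac{\xi}{1+e^{-2\xi}}\Big(\int_{-1}^ye^{-\xi(y-s)}\hat F(n,s)\,\dd s-\int_y^1e^{-\xi(y-s+2)}\hat F(n,s)\,\dd s\Big).
\end{align*}
The first function solves $w'+\xi w=0$ with $w(1)+w(-1)=2\hat v(n)$. The second solves $w'+\xi w=\xi\hat F(n,\cdot)$ with $w(1)+w(-1)=0$. Since $i\beta\partial_x$ is the multiplier $-\xi$, the function $P=Ev-KF$ satisfies
\begin{equation}\label{eq:flat}
\partial_yP=i\beta\,\partial_x(P+F),\qquad P(\cdot,1)+P(\cdot,-1)=2v .
\end{equation}
For every real $\xi$, the absolute value of the kernel of $K$ has integral
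\[
\frac{|\xi|}{1+e^{-2\xi}}\int_0^2e^{-\xi r}\,\dd r=\tanh|\xi|\le1 .
\]
Therefore
\begin{equation}\label{eq:EK}
\|KF\|_\cW\le\|F\|_\cW,\qquad \|Ev\|_\cW\le2|v|_0 .
\end{equation}

\medskip\noindent\emph{Step 2: the geometric series.}
For any $g\in\bA^1$, real or complex, put
\[
q_g=g-i\beta yg',\qquad T_gW=-i\beta yg'\,W-K(q_gW).
\]
Both are linear in $g$. We have $\|q_g\|_\cW\le|g|_1$, and $T_g$ has norm at most $2|g|_1$ on $\cW$. For $g$ and $\psi$ as in the statement,
\[
W=\sum_{j\ge0}T_g^{\,j}E\psi'
\]
thus converges, satisfies $\|W\|_\cW\le2|\psi'|_0/(1-2|g|_1)$, and solves $W=E\psi'+T_gW$. For $P=(1+i\beta yg')W$ the last equation reads
\[
P=E\psi'-K(q_gW).
\]
As $P+q_gW=(1+g)W$, \eqref{eq:flat} is exactly \eqref{eq:CR}, and Lemma \ref{lem:CR} applies. Using $e^{-\xi}/\cosh\xi-1=-\tanh\xi$ in \eqref{eq:DN}, we obtain
\begin{equation}\label{eq:formula}
\cG(g)\psi=b_0[\psi']-i\,K(q_gW)\big|_{y=1}.
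\end{equation}
Both terms vanish at the frequency $n=0$.

\medskip\noindent\emph{Step 3: the symbols.}
Insert the series for $W$ in \eqref{eq:formula}. The term of degree $k\ge1$ in $g$ is $M_k(g,\dots,g,\psi')$, where
\[
M_k(g_1,\dots,g_k,v)=-i\,K\big(q_{g_1}T_{g_2}\cdots T_{g_k}Ev\big)\big|_{y=1}.
\]
This map is multilinear, and by \eqref{eq:EK} and Step 2,
\[
|M_k(g_1,\dots,g_k,v)|_0\le2^k|g_1|_1\cdots|g_k|_1|v|_0 .
\]
Take $g_j=e^{in_jx}$ and $v=e^{inx}$. Since $E$ and $K$ preserve frequencies, the result is a constant multiple of $e^{i(n_1+\dots+n_k+n)x}$. Call the constant $b_k(n_1,\dots,n_k,n)$. The last inequality is then \eqref{eq:bk}. By multilinearity and continuity, $M_k$ is the map with symbol $b_k$, which proves \eqref{eq:series}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

We build both the analyticity and the decay into the norm
\[
\|v\|_{s,t}=e^{\theta t}|v|_{s,\theta t}=\sum_{n\in\bZ}\jp n^se^{\theta t\jp n}|\hat v(n)| .
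\]
Let $\cX$ be the Banach space of real functions $g(x,t)$, $t\ge0$, of zero mean in $x$, such that $t\mapsto e^{\theta t(1+\Lambda)}g(t)$ is continuous in $\bA^1$ and
\[
\|g\|_\cX=\max\Big\{\sup_{t\ge0}\|g(t)\|_{1,t},\ \theta\int_0^\infty\|g(t)\|_{4,t}\,\dd t\Big\}<\infty .
\]
Because of the exponential weight, every $g\in\cX$ is continuous on $(0,\infty)$ with values in $\bA^s$, for all $s$.

\subsection{Bounds for the nonlinearity}

Write \eqref{eq:g} as
\begin{equation}\label{eq:semi}
\partial_tg+\ell(\Lambda)g=N(g),\qquad \ell(n)=n\tanh(\beta n)\,(Bn^2-1),
\end{equation}
where $N(g)=\cG(g)\psi_g+\ell(\Lambda)g$. By Proposition \ref{prop:DN}, $N(g)$ is real and has zero mean.

\begin{lemma}\label{lem:multi}
There are symbols $a_m$ on $\bZ^m$ such that $N(g)=\sum_{m\ge2}a_m[g,\dots,g]$ for all real $g\in\bA^4$ with $|g|_1<1/2$, and such that for all $t\ge0$,
\begin{equation}\label{eq:multi}
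\big\|a_m[g_1,\dots,g_m]\big\|_{1,t}\le2^mm^2B\sum_{j=1}^m\|g_j\|_{4,t}\prod_{i\ne j}\|g_i\|_{1,t}.
\end{equation}
\end{lemma}

\begin{proof}
The binomial series gives
\[
\psi_g'=g'+Bg'''+B\sum_{j\ge1}\binom{-1/2}{j}\beta^{2j}\big((g')^{2j+1}\big)''=\sum_{r\ge1}c_r[g,\dots,g],
\]
with $c_1(n)=in(1-Bn^2)$ and $c_r=0$ for even $r$. The binomial coefficients have modulus at most $1$, and $|1-Bn^2|\le Bn^2$ for $n\ne0$. So for every $r$,
\begin{equation}\label{eq:cr}
|c_r(n_1,\dots,n_r)|\le B\,(n_1+\dots+n_r)^2\,|n_1\cdots n_r| .
\end{equation}
Substitute this series in \eqref{eq:series}. The terms of degree $m$ in $g$ have the symbol
\[
a_m(n_1,\dots,n_m)=\sum_{k=0}^{m-1}b_k(n_1,\dots,n_k,\,n_{k+1}+\dots+n_m)\,c_{m-k}(n_{k+1},\dots,n_m).
\]
In particular $a_1=b_0c_1=-\ell$. Put $S=\jp{n_1}+\dots+\jp{n_m}$. By \eqref{eq:bk} and \eqref{eq:cr}, the absolute values of the terms in this sum add up to at most
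\[
2^mB\,S^2\,\jp{n_1}\cdots\jp{n_m}.
\]
The output frequency $n=n_1+\dots+n_m$ satisfies $\jp n\le S$, and $S^3\le m^2\sum_j\jp{n_j}^3$ by convexity. Hence
\[
\jp ne^{\theta t\jp n}|a_m(n_1,\dots,n_m)|\le2^mm^2B\Big(\sum_{j=1}^m\jp{n_j}^3\Big)\prod_{i=1}^m\jp{n_i}e^{\theta t\jp{n_i}} .
\]
Multiplying by $\prod_i|\hat g_i(n_i)|$ and summing gives \eqref{eq:multi}. For $t=0$ and $|g|_1<1/2$, the same bounds show that all the series above converge absolutely, which justifies their rearrangement.
\end{proof}

Now fix the radius
\[
R=\frac{\theta}{130B}=\frac{\beta(B-1)}{2080B}<\frac1{2080}.
\]
The series $\sum_{m\ge2}2^mm^4R^{m-1}$ has first term $64R$, and the ratio of consecutive terms is at most $2(3/2)^4R<1/200$. Its sum is therefore less than $65R$, so
\begin{equation}\label{eq:num}
B\sum_{m\ge2}2^mm^4R^{m-1}\le\frac\theta2,\qquad\text{and hence}\qquad B\sum_{m\ge2}2^mm^3R^{m-1}\le\frac\theta4 .
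\end{equation}
Let $g,\tilde g\in\cX$ have norm at most $R$. From \eqref{eq:multi} and the second inequality in \eqref{eq:num},
\begin{equation}\label{eq:N}
\|N(g(t))\|_{1,t}\le\frac\theta4\|g(t)\|_{4,t}.
\end{equation}
Integrated in time, \eqref{eq:multi} is at most $2^mm^3B\theta^{-1}\prod_i\|g_i\|_\cX$. The difference $a_m[g,\dots,g]-a_m[\tilde g,\dots,\tilde g]$ is a sum of $m$ terms, each with one argument equal to $g-\tilde g$ and the others equal to $g$ or $\tilde g$. The first inequality in \eqref{eq:num} thus gives
\begin{equation}\label{eq:Lip}
\int_0^\infty\|N(g(t))-N(\tilde g(t))\|_{1,t}\,\dd t\le\frac12\|g-\tilde g\|_\cX .
\end{equation}

\subsection{Parabolic estimates}

\begin{lemma}\label{lem:linear}
Let $v_0\in\bA^1$ and $f(t)$ be real, with zero mean, and assume $\int_0^\infty\|f(t)\|_{1,t}\,\dd t<\infty$. The solution of $\partial_tv+\ell(\Lambda)v=f$, $v(0)=v_0$, belongs to $\cX$, and for all $t\ge0$,
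\begin{equation}\label{eq:linear}
\|v(t)\|_{1,t}+\frac{5\theta}4\int_0^t\|v(s)\|_{4,s}\,\dd s\le|v_0|_1+\int_0^t\|f(s)\|_{1,s}\,\dd s .
\end{equation}
In particular $\|v\|_\cX\le|v_0|_1+\int_0^\infty\|f(t)\|_{1,t}\,\dd t$.
\end{lemma}

\begin{proof}
Let $n\neq0$. By concavity, $\tanh(\beta|n|)\ge\beta\tanh1\ge\frac34\beta$. Also $Bn^2-1\ge(B-1)n^2$ and $2\le\jp n\le2|n|$. Hence
\[
\ell(n)\ge\frac34\beta(B-1)\frac{\jp n^3}8=\frac{3\theta}2\jp n^3,
\qquad
\ell(n)-\theta\jp n\ge\frac{5\theta}4\jp n^3 .
\]
The function $V_n(t)=e^{\theta t\jp n}\hat v(n,t)$ solves $\dot V_n+(\ell(n)-\theta\jp n)V_n=e^{\theta t\jp n}\hat f(n,t)$, so
\[
|V_n(t)|+\frac{5\theta}4\jp n^3\int_0^t|V_n(s)|\,\dd s\le|\hat v_0(n)|+\int_0^te^{\theta s\jp n}|\hat f(n,s)|\,\dd s .
\]
Multiply by $\jp n$ and sum to get \eqref{eq:linear}. The same inequality shows that $\sum_n\jp n\sup_t|V_n(t)|<\infty$. Since each $V_n$ is continuous, $e^{\theta t(1+\Lambda)}v(t)$ is continuous in $\bA^1$.
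\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:dim}}\label{sec:proof}

Put $g_0=\varepsilon h_0$. Since $1/\nu=\beta/B$, hypothesis \eqref{eq:small} says precisely that $|g_0|_1\le\frac23R$.

\subsubsection*{Step 1: existence}

For $g$ in the closed ball of radius $R$ in $\cX$, let $\mathcal Tg$ be the solution $v$ of
\[
\partial_tv+\ell(\Lambda)v=N(g),\qquad v(0)=g_0 .
\]
Lemma \ref{lem:linear}, \eqref{eq:N} and \eqref{eq:Lip} give
\[
\|\mathcal Tg\|_\cX\le\tfrac23R+\tfrac14R<R,\qquad \|\mathcal Tg-\mathcal T\tilde g\|_\cX\le\tfrac12\|g-\tilde g\|_\cX .
\]
So $\mathcal T$ has a unique fixed point $g$ in the ball. Set $h=g/\varepsilon$.

\subsubsection*{Step 2: energy inequality, decay and analyticity}

Apply \eqref{eq:linear} with $v=g$ and $f=N(g)$, and use \eqref{eq:N} to absorb the last integral into the left side. After dividing by $\varepsilon$ we find
\[
e^{\theta t}|h(t)|_{1,\theta t}+\theta\int_0^te^{\theta s}|h(s)|_{4,\theta s}\,\dd s\le|h_0|_1 .
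\]
The norms increase with the analyticity parameter, so this contains both inequalities in \eqref{eq:conclusion}, for all $\mu\in[0,\theta]$. It also shows that $h(t)$ is analytic in the strip $|\operatorname{Im}x_1|<\theta t$. Finally, $h\in C([0,T];\bA^1_{\mu t})$ because $g\in\cX$ and $e^{-\theta t-(\theta-\mu)t\Lambda}$ is a strongly continuous family of contractions on $\bA^1$.

\subsubsection*{Step 3: the fixed point solves the Muskat problem}

We have $1+\varepsilon h\ge1-R>0$ and $h\in L^\infty(0,\infty;W^{1,\infty})\cap L^1(0,\infty;W^{3,\infty})$. By \eqref{eq:multi} with $t=0$, the map $N$ is continuous from $\{g\in\bA^4:|g|_1\le R\}$ to $\bA^1$. Since $g\in C((0,\infty);\bA^4)\cap L^1(0,\infty;\bA^4)$ and $0\le\ell(n)\le B|n|^3$, equation \eqref{eq:semi} shows that $\partial_tg$ is continuous and integrable on $(0,\infty)$ with values in $\bA^1$. Thus \eqref{eq:g} holds pointwise for $t>0$.

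For these times, Proposition \ref{prop:DN} provides a potential $\Phi(t)$ that is $C^1$ up to the boundary, so \eqref{eq:muskat} holds classically. By Green's formula, $\Phi(t)$ is the variational solution. The datum $\psi_g$ has zero mean, so the maximum principle, Proposition \ref{prop:DN} and \eqref{eq:cr} give
\[
\sup|\Phi(t)|+\sup|\nabla\Phi(t)|\le C|\psi_g'(t)|_0\le C'|g(t)|_3 ,
\]
with constants independent of $t$. The right side is integrable in time, so $\Phi\in L^1(0,T;H^1(\Omega(t)))$. Multiplying the last equation of \eqref{eq:muskat} by $\chi$ and integrating by parts in time gives the identity in Definition \ref{def:sol}. This proves Theorem \ref{thm:main}. \hfill$\Box$

\subsubsection*{Step 4: return to physical variables}

Under the hypotheses of Theorem \ref{thm:dim}, $\beta=H/L<1$ and $B=\gamma/(L^2\rho G)>1$. The dimensionless datum $\tilde h_0=h_0(L\,\cdot)/a$ satisfies
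\[
\varepsilon|\tilde h_0|_1=\frac1\beta\,|h_0|_{\bA^1(L\bT)}\le\frac{\beta}{\mathsf C_0}\Big(1-\frac1B\Big)=\frac{B-1}{\mathsf C_0\nu}.
\]
This is \eqref{eq:small}, so Theorem \ref{thm:dim} follows from Theorem \ref{thm:main}. \hfill$\Box$

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors. \emph{Lectures on quasiconformal mappings}. Van Nostrand, 1966.

\bibitem{BSW} T.~Beck, P.~Sosoe and P.~Wong. Duchon--Robert solutions for the Rayleigh--Taylor and Muskat problems. arXiv:1209.1113, 2012.

\bibitem{BG} E.~Bocchi and F.~Gancedo. Rigorous thin film approximations of the one-phase unstable Muskat problem. arXiv:2201.06015, 2022.

\bibitem{Chen} X.~Chen. The Hele-Shaw problem and area-preserving curve-shortening motions. \emph{Arch. Rational Mech. Anal.}, 123:117--151, 1993.

\bibitem{CM} R.~R. Coifman and Y.~Meyer. Nonlinear harmonic analysis and analytic dependence. \emph{Proc. Sympos. Pure Math.}, 43:71--78, 1985.

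\bibitem{CCGS} P.~Constantin, D.~C\'ordoba, F.~Gancedo and R.~M. Strain. On the global existence for the Muskat problem. \emph{J. Eur. Math. Soc.}, 15:201--227, 2013.

\bibitem{CS} W.~Craig and C.~Sulem. Numerical simulation of gravity waves. \emph{J. Comput. Phys.}, 108:73--83, 1993.

\bibitem{DK} H.~Dong and H.~Kwon. Global well-posedness of the one-phase Muskat problem with surface tension. arXiv:2604.06545, 2026.

\bibitem{DR84} J.~Duchon and R.~Robert. \'Evolution d'une interface par capillarit\'e et diffusion de volume. I. Existence locale en temps. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:361--378, 1984.

\bibitem{DR88} J.~Duchon and R.~Robert. Global vortex sheet solutions of Euler equations in the plane. \emph{J. Differential Equations}, 73:215--224, 1988.

\bibitem{EM} J.~Escher and B.-V. Matioc. On the parabolicity of the Muskat problem: well-posedness, fingering, and stability results. \emph{Z. Anal. Anwend.}, 30:193--218, 2011.

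\bibitem{ES} J.~Escher and G.~Simonett. Classical solutions for Hele-Shaw models with surface tension. \emph{Adv. Differential Equations}, 2:619--642, 1997.

\bibitem{GGPS} F.~Gancedo, E.~Garc\'ia-Ju\'arez, N.~Patel and R.~M. Strain. On the Muskat problem with viscosity jump: global in time results. \emph{Adv. Math.}, 345:552--597, 2019.

\bibitem{GGS} F.~Gancedo, R.~Granero-Belinch\'on and S.~Scrobogna. Surface tension stabilization of the Rayleigh--Taylor instability for a fluid layer in a porous medium. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37(6):1299--1343, 2020. arXiv:1911.03331.

\bibitem{LL} Z.~Lei and F.~Lin. Global mild solutions of Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 64:1297--1304, 2011.

\bibitem{Ng20} H.~Q. Nguyen. On well-posedness of the Muskat problem with surface tension. arXiv:1907.11552, 2019.

\bibitem{Ng22} H.~Q. Nguyen. Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$. arXiv:2103.14535, 2021.

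\bibitem{NR} D.~P. Nicholls and F.~Reitich. A new approach to analyticity of Dirichlet--Neumann operators. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 131:1411--1433, 2001.

\end{thebibliography}
\end{footnotesize}

\end{document}
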